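\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Six factors: optimal exact splittings of quadratic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a complex polynomial of degree at most two on $\R^{2n}$ whose real part is bounded below. Bernier proved that $e^{-p^w}$ is a finite product of Gaussian multiplication operators, Gaussian Fourier multipliers and shears, with no bound on the number of factors. We determine the optimal number in every dimension. Without shears it is four for $n=1$ and six for every $n\ge2$. If shears are allowed and not counted, it is four for every $n$. The factorizations hold for all times, and also for time-dependent symbols.
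\end{abstract}

\maketitle

\section{Introduction}

Call a complex polynomial \emph{admissible} if it has degree at most $2$ and its real part is bounded below at real points. If $p(x,\xi)$ is admissible on $\R^{2n}$, its Weyl quantization $p^w$, with maximal domain, gives a strongly continuous semigroup $e^{-tp^w}$ on $L^2(\R^n)$; see \cite{Hor} and \cite[Proposition 1.1]{Ber}. Put $D=-i\nabla$. The operators
\[
e^{-a(x)}\quad\text{and}\quad e^{-b(D)},\qquad a,b\text{ admissible on }\R^n,
\]
will be called \emph{elementary}. They are the sub-steps of a split-step Fourier method.

\subsection*{Known results}
The main theorem of Bernier \cite[Theorem 1.3]{Ber} states that, for admissible $p$, the operator $e^{-p^w}$ is a finite product of operators of the forms
\begin{equation}\label{list}
e^{\alpha\partial_j},\quad e^{i\alpha x_j},\quad e^{iq(D)},\quad e^{iq(x)},\quad e^{-q_+(D)},\quad e^{-q_+(x)},\quad e^{\gamma},\quad e^{\alpha x_k\partial_j}\ (k\ne j).
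\end{equation}
Here $\alpha\in\R$, $\gamma\in\C$, and $q,q_+$ are real quadratic forms with $q_+\geq0$. All these operators are elementary except the shears $e^{\alpha x_k\partial_j}$. Conversely, completing the square shows that every elementary operator is a product of operators \eqref{list}. Bernier's proof iterates a small-time factorization, and he points out that it does not minimize the number of sub-steps or of Fourier transforms. Short splittings for particular equations are given in \cite{Ber,BCL}.

Among related structural results, Alphonse and Bernier described the polar decomposition of $e^{-tq^w}$ for quadratic forms $q$ \cite{AB1}, and refined it for small times under a geometric hypothesis \cite{AB2}. Giacchi, Rodino and Tramontana \cite{GRT} treat the polar decomposition in the whole oscillator semigroup. They show that this semigroup is generated by the Fourier transform, linear changes of variables and Gaussian multiplications.

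The sharp count known so far concerns matrices. Jin, Lin and Xiao \cite{JLX}, improving the bound nine of \cite{JTZ}, proved that every real or complex symplectic matrix is a product of five unit block-triangular symplectic matrices, and that five is optimal for $n\ge2$. This settles the homogeneous unitary case. Over $\C$ their theorem does not control the signs of the imaginary parts, so its factors need not correspond to bounded operators.

For quadratic forms one can combine \cite{JLX} with the polar decomposition, the symplectic normal form of nonnegative forms, and the three-factor formula for the harmonic oscillator. This directly gives $5+3+5-2=11$ elementary factors. I have not found any uniform bound stated in the literature for the dissipative case.

\subsection*{New results}
Let $(p_t)_{0\le t\le1}$ be admissible polynomials on $\R^{2n}$ with piecewise continuous coefficients. A bounded operator $\cE$ on $L^2(\R^n)$ is a \emph{propagator} for this family if $\cE u(0)=u(1)$ for every continuous, piecewise $C^1$ solution $u:[0,1]\to\mathcal S(\R^n)$ of $\partial_tu+p_t^wu=0$. Every $e^{-tp^w}$ with $t\geq 0$ is a propagator, and so is every finite product of such operators.

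\begin{theorem}\label{T1}
In every dimension, every propagator can be written
\[
\cE=e^{-a_1(x)}\,e^{-b_1(D)}\,e^{-a_2(x)}\,e^{-b_2(D)}\,e^{-a_3(x)}\,e^{-b_3(D)}
\]
with admissible $a_j,b_j$. Let $\ell(n)$ be the least integer such that every $e^{-p^w}$, with $p$ admissible on $\R^{2n}$, is a product of $\ell(n)$ elementary operators. Then
\[
\ell(1)=4,\qquad \ell(n)=6\quad\text{for all }n\ge2.
\]
Explicitly, if $n\ge2$ and
\[
\lambda=(\xi_1+x_2)^2+(\xi_2-x_1)^2,\qquad p_*=\lambda+\tfrac{i\pi}2\big(|x|^2+|\xi|^2\big),
\]
then $e^{-p_*^w}$ is not a product of five elementary operators, in any order. Neither is the propagator $e^{-t\lambda^w}e^{-t(ix\cdot\xi)^w}$, for any $t>0$.
\end{theorem}

Thus shears are never needed, and dissipation costs exactly one more factor than in \cite{JLX} when $n\ge2$. Three Fourier multipliers always suffice. For $n\ge2$ two do not, since adjacent multiplication operators can be merged.

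Next we allow shears. For $G\in\mathrm{GL}_n(\R)$ put $R_Gu=u\circ G^{-1}$. The products of shears are exactly the $R_G$ with $\det G=1$.

\begin{theorem}\label{T2}
Every propagator can be written
\[
\cE=e^{-a_1(x)}\,e^{-b_1(D)}\,e^{-a_2(x)}\,e^{-b_2(D)}\,R_G,\qquad \det G=1,
\]
with admissible $a_j,b_j$. In every dimension, some $e^{-p^w}$ is not a product of three elementary operators and any number of shears, in any order.
\end{theorem}

The last result gives a large class for which the sixth factor is unnecessary. Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The \emph{flow} of $(p_t)$ is the time-one map of the equation $\dot X=-iJ\nabla p_t(X)$ on $\C^{2n}$. It is an affine map $\phi(X)=gX+z$ with $g$ complex symplectic.

\begin{theorem}\label{T3}
If the range of the real matrix $\im g$ is isotropic, then
\[
\cE=e^{-a_1(x)}\,e^{-b_1(D)}\,e^{-a_2(x)}\,e^{-b_2(D)}\,e^{-a_3(x)}
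\]
with admissible $a_j,b_j$. For $n\ge2$, five is optimal in this class.
\end{theorem}

The hypothesis holds when $\re p_t$ is constant on $\R^{2n}$, since $g$ is then real. It also holds for $p=b(\xi)+iMx\cdot\xi$ with $M$ real, since the last $n$ rows of $g$ are then real. This covers the Kolmogorov and Ornstein--Uhlenbeck equations and the Fokker--Planck equation $\partial_tu+v\partial_xu=\partial_v(v+\partial_v)u$. The example showing optimality in Theorem \ref{T3} is that of \cite{JLX}.

These theorems count factors. They do not estimate the coefficients of the factors or assert that they depend continuously on $p$. I also do not decide whether, for a fixed time-independent $p$, five factors suffice for all small $t$.

Sections 2--4 prove the corresponding statements for matrices. Sections 5 and 6 transfer them to operators, following the strategy of \cite{Hor,AB1,Ber}. Apart from standard linear algebra we use one classical theorem, which is also the main tool of \cite{JLX}.

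\medskip
\noindent\textbf{Frobenius' theorem} (see \cite{Tau}). \emph{Every real square matrix is a product of two real symmetric matrices.}

\section{Positive symplectic matrices}

We write $g^T$ for the transpose and $g^*=\bar g^T$. Real and imaginary parts of matrices are taken entrywise, and $g_{jk}$ denotes an $n\times n$ block of a $2n\times 2n$ matrix. Isotropic and Lagrangian subspaces refer to the form $X^TJY$. Put
\[
\Lambda_x=\R^n\times\{0\},\qquad\Lambda_\xi=\{0\}\times\R^n,\qquad h=-iJ,
\]
so that $h^*=h$, $h^2=I$ and $\bar h=-h$. For symmetric $B,C$ and real invertible $G$, set
\[
L(C)=\begin{pmatrix}I&0\\C&I\end{pmatrix},\quad
U(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\quad
m(G)=\begin{pmatrix}G&0\\0&G^{-T}\end{pmatrix},\quad
w(G)=\begin{pmatrix}0&G\\-G^{-T}&0\end{pmatrix}.
\]
The elementary operators will correspond to the semigroups
\[
\cL=\{L(C):\im C\ge0\},\qquad \cU=\{U(B):\im B\le0\}.
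\]
Conjugation by $m(G)$ preserves each of them. Conjugation by $w(G)$, in particular by $J$, exchanges them.

For $g\in\Sp_{2n}(\C)$ define
\[
\Delta(g)=\tfrac12(ghg^*-h),\qquad W(g)=\ran(\im g)\subset\R^{2n},\qquad g^\sharp=\bar g^{-1}.
\]
Directly from the definitions,
\begin{equation}\label{cocycle}
\Delta(g_1g_2)=\Delta(g_1)+g_1\Delta(g_2)g_1^*,\qquad
\Delta(g^\sharp)=g^\sharp\,\overline{\Delta(g)}\,(g^\sharp)^*.
\end{equation}
Since $\bar g$ is symplectic, $hg^*=g^\sharp h$. Hence
\begin{equation}\label{rho}
\Delta(g)=\tfrac12(gg^\sharp-I)h=i(\im g)\,g^\sharp h .
\end{equation}
So the range of $\Delta(g)$ is the complexification of $W(g)$, and $\Delta(g)=0$ exactly when $g$ is real. Write $\Delta=\Delta(g)$. The matrix $gg^\sharp=I+2\Delta h$ is the inverse of its conjugate $I-2\bar\Delta h$, which gives
\begin{equation}\label{quad}
\Delta-\bar\Delta=2\Delta h\bar\Delta .
\end{equation}

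Let $\Sp^+=\{g\in\Sp_{2n}(\C):\Delta(g)\ge0\}$. By \eqref{cocycle} it is a semigroup, and $\sharp$ is an anti-automorphism of it that preserves $\rk\Delta$. Since
\begin{equation}\label{horm}
g^*hg-h=2h\Delta(g^\sharp)h,
\end{equation}
it is H\"ormander's semigroup of positive symplectic maps \cite{Hor}. For $g,g'\in\Sp^+$ and real symplectic $T,T'$ we have
\begin{equation}\label{mono}
W(g)\subset W(gg'),\qquad W(TgT')=TW(g).
\end{equation}
The inclusion holds because $0\le\Delta(g)\le\Delta(gg')$.

Let $P\ge0$ be a real symmetric $2n\times2n$ matrix with isotropic range, so that $PhP=0$. Put $d(P)=I+Ph$. This matrix is symplectic, with inverse $I-Ph$, and
\[
\Delta(d(P))=P,\qquad d(P)^\sharp=d(P),\qquad Td(P)T^{-1}=d(TPT^T)\quad\text{for }T\in\Sp_{2n}(\R).
\]
We have $d(\diag(0,P_0))=L(iP_0)$ and $d(\diag(P_0,0))=U(-iP_0)$. In particular $\cL,\cU\subset\Sp^+$.

The first lemma moves as much dissipation as possible into the two outer factors.

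\begin{lemma}\label{strip}
Let $g\in\Sp^+$ and let $\Lambda,\Lambda'\subset\R^{2n}$ be Lagrangian. Then $g=d(P)\,g_0\,d(P')$, where $\ran P\subset\Lambda$, $\ran P'\subset\Lambda'$, $g_0\in\Sp^+$, and
\[
W(g_0)\cap\Lambda=0,\qquad W(g_0^\sharp)\cap\Lambda'=0,\qquad W(g_0)\subset W(g).
\]
\end{lemma}

\begin{proof}
Suppose $0\ne v\in W(g)\cap\Lambda$. Write $\Delta=\Delta(g)$ and $v=\Delta y$. Then $y^*\Delta y>0$; put $P=vv^T/(y^*\Delta y)$. By Cauchy--Schwarz, $\Delta-P\ge0$. The kernel of $\Delta-P$ contains both $\ker\Delta$ and $y$, so its rank is smaller than that of $\Delta$. For $g_1=d(P)^{-1}g$, \eqref{cocycle} gives
\[
d(P)\Delta(g_1)d(P)^*=\Delta-P .
\]
Thus $g_1\in\Sp^+$ and $\rk\Delta(g_1)<\rk\Delta$. Also $W(g_1)\subset W(g)$, because $I-Ph$ preserves $\ran\Delta$.

If $W(g^\sharp)\cap\Lambda'\ne0$, apply the same step to $g^\sharp$. This gives $g=g_1d(P')$ with $g_1\in\Sp^+$ and $\rk\Delta(g_1)<\rk\Delta$. Here $W(g_1)\subset W(g)$ by \eqref{mono}.

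After at most $2n$ steps neither applies. The factors collected on each side merge, since $d(P_1)d(P_2)=d(P_1+P_2)$ when both ranges lie in one Lagrangian.
\end{proof}

The next lemma is a variant of the polar decomposition in \cite{AB1,GRT}. It has only two dissipative factors, and it keeps track of their ranges.

\begin{lemma}\label{two}
Every $g\in\Sp^+$ can be written $g=d(P_1)d(P_2)s$ with $s\in\Sp_{2n}(\R)$, in such a way that
\[
W(g)=\ran P_1\oplus\ran P_2,\qquad W(g^\sharp)=s^{-1}W(g),
\]
and $P_2=0$ if $W(g)$ is isotropic.
\end{lemma}

\begin{proof}
If the columns of $F$ form a real basis of $W(g)$, then $\Delta(g)=F\Theta F^T$ with $\Theta$ Hermitian positive definite. Choose the basis so that $\re\Theta=I$. Then $\Theta=I+iS$ with $S$ real skew-symmetric. After an orthogonal change of basis, $S$ is the direct sum of blocks $\left(\begin{smallmatrix}0&\sigma_j\\-\sigma_j&0\end{smallmatrix}\right)$ with $\sigma_j>0$ and a zero block. As $\Theta>0$, we have $\sigma_j<1$. Denote the corresponding basis by $a_1,b_1,\dots,a_k,b_k,c_1,\dots,c_l$.

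Equation \eqref{quad} becomes $iS=(I+iS)F^ThF(I-iS)$, that is,
\[
F^ThF=iS(I+S^2)^{-1}.
\]
So $a_j^Thb_j=i\sigma_j/(1-\sigma_j^2)$, and all other pairs of basis vectors are symplectically orthogonal. In particular $k=0$ if $W(g)$ is isotropic. The matrices
\[
P_1=\sum_j(1-\sigma_j^2)a_ja_j^T+\sum_jc_jc_j^T,\qquad P_2=\sum_jb_jb_j^T
\]
have isotropic ranges, and $d(P_1)b_j=b_j+i\sigma_ja_j$. Put $\kappa=d(P_1)d(P_2)$. By \eqref{cocycle},
\[
\Delta(\kappa)=P_1+\sum_j(b_j+i\sigma_ja_j)(b_j+i\sigma_ja_j)^*=F(I+iS)F^T=\Delta(g).
\]
By \eqref{cocycle} again, $s=\kappa^{-1}g$ satisfies $\Delta(s)=0$, so it is real. Finally, $g^\sharp=s^{-1}d(P_2)d(P_1)$ gives $W(g^\sharp)\subset s^{-1}W(g)$, and these spaces have the same dimension.
\end{proof}

\begin{lemma}\label{extend}
Let $A_0,V_1,V_2\subset\R^{2n}$ be isotropic, with $A_0\cap V_1=A_0\cap V_2=0$. There is a Lagrangian $A\supset A_0$ with $A\cap V_1=A\cap V_2=0$.
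\end{lemma}

\begin{proof}
Suppose $\dim A_0<n$, and let $A_0^\omega$ be its symplectic orthogonal. The subspaces $A_0^\omega\cap(A_0+V_j)=A_0+(V_j\cap A_0^\omega)$ are isotropic. They are therefore proper subspaces of $A_0^\omega$, which has dimension greater than $n$. Choose $v\in A_0^\omega$ outside both. Then $A_0+\R v$ satisfies the hypotheses, and we iterate.
\end{proof}

\section{Upper bounds for matrices}

Block elimination gives the following standard formulas for a real symplectic matrix $T$. Each is valid when the indicated block is invertible, and the arguments of $L$ and $U$ in it are real symmetric.
\begin{align}
T&=L(T_{22}X^{-1})\,w(X)\,L(X^{-1}T_{11}), & X&=T_{12},\label{br1}\\
T&=U(T_{11}Y^{-1})\,w(-Y^{-T})\,U(Y^{-1}T_{22}), & Y&=T_{21},\label{br2}\\
T&=U(T_{12}K^{-1})\,m(K^{-T})\,L(K^{-1}T_{21}), & K&=T_{22}.\label{br3}
\end{align}
Since $w(X)w(-Y^{-T})=m(XY)$, the conjugation rules give, for all $X,Y\in\mathrm{GL}_n(\R)$,
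\begin{equation}\label{sets}
\cL\,w(X)\,\cL\,\cU\,w(-Y^{-T})\,\cU=\cL\,\cU\cL\,\cU\,m(XY).
\end{equation}

\begin{proposition}\label{four}
Every $g\in\Sp^+$ belongs to $\cL\,\cU\cL\,\cU\,m(G)$ for some $G\in\mathrm{SL}_n(\R)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} The set \eqref{sets} is stable under multiplication by $\cL$ on the left and by $\cU$ on the right. By Lemma \ref{strip} we may therefore assume that $W(g)\cap\Lambda_\xi=0$ and $W(g^\sharp)\cap\Lambda_x=0$. Write $g=d(P_1)d(P_2)s$ as in Lemma \ref{two}, and put $W=W(g)$. Then
\begin{equation}\label{reduced}
W\cap\Lambda_\xi=0,\qquad W\cap s\Lambda_x=0 .
\end{equation}
By Lemma \ref{extend} there is a Lagrangian $A\supset\ran P_1$ meeting $\Lambda_\xi$ and $\ran P_2$ trivially. By the same lemma there is then a Lagrangian $A'\supset\ran P_2$ meeting $A$ and $s\Lambda_x$ trivially.

Choose $T\in\Sp_{2n}(\R)$ with $T\Lambda_\xi=A$ and $T\Lambda_x=A'$, and put $T'=T^{-1}s$. Then
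\begin{equation}\label{nf}
g=T\,L(iP)\,U(-iP')\,T'
\end{equation}
for real symmetric $n\times n$ matrices $P,P'\ge0$, and $T^{-1}W=\ran P'\times\ran P$. The block $X=T_{12}$ is invertible because $A\cap\Lambda_\xi=0$. The block $Y=T'_{21}$ is invertible because $s\Lambda_x\cap A'=0$.

Apply \eqref{br1} to $T$ and \eqref{br2} to $T'$. By \eqref{sets}, $g\in\cL\,\cU\cL\,\cU\,m(XY)$. It remains to modify $T,T'$ in \eqref{nf} so that $\det(XY)=1$.

\smallskip
\emph{Step 2: a direction in which to vary.} The matrix $Z=T'_{11}Y^{-1}$ is symmetric. We claim that we may assume
\begin{equation}\label{vZv}
v^TZv\ne0\quad\text{for some }v\in\ker P'.
\end{equation}

Suppose first that there are $u\in\ker P$ and $v\in\ker P'$ with $u^Tv\ne0$. The matrix $U(\varepsilon uu^T)$ commutes with $L(iP)$ and with $U(-iP')$. So \eqref{nf} remains true for the pair $TU(\varepsilon uu^T)$, $U(-\varepsilon uu^T)T'$. This change leaves $Y$ fixed and replaces $Z$ by $Z-\varepsilon uu^T$. For a suitable small real $\varepsilon$, the new $X$ is still invertible and \eqref{vZv} holds.

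Otherwise $\ker P'\subset(\ker P)^\perp=\ran P$. By \eqref{reduced}, $\rk P+\rk P'=\dim W\le n$, so $\ker P'=\ran P$. Then $T^{-1}W=\ran P'\times\ker P'$ is Lagrangian. By the last assertion of Lemma \ref{two}, $P'=0$, and hence $W=T\Lambda_\xi$. Now \eqref{reduced} gives $\Lambda_\xi\cap T'\Lambda_x=0$, so $T'_{11}$ is invertible. Thus $Z\ne0$, and \eqref{vZv} holds because $\ker P'=\R^n$.

\smallskip
\emph{Step 3: the determinant.} Take $v$ as in \eqref{vZv} and $\theta\in\R$. The matrix $L(\theta vv^T)$ commutes with $L(iP)$ and with $U(-iP')$. So we may replace $T,T'$ by $TL(\theta vv^T)$, $L(-\theta vv^T)T'$. This leaves $X$ fixed and replaces $Y$ by $(I-\theta vv^TZ)Y$. It multiplies $\det(XY)$ by $1-\theta v^TZv$, which takes every real value. Choose $\theta$ so that the new determinant is $1$.
\end{proof}

\begin{proposition}\label{six}
$\Sp^+=\cL\,\cU\cL\,\cU\cL\,\cU$.
\end{proposition}

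\begin{proof}
Let $g\in\Sp^+$, and take $G$ from Proposition \ref{four}. By Frobenius' theorem, $G=XY$ with $X,Y$ real symmetric. Both are invertible, and
\[
w(X)=L(-X^{-1})U(X)L(-X^{-1}),\qquad w(-Y^{-1})=U(-Y^{-1})L(Y)U(-Y^{-1}).
\]
Insert these in the left side of \eqref{sets} and merge adjacent factors of the same type. We get $g\in\cL\,U(X)\,\cL\,\cU\,L(Y)\,\cU$.
\end{proof}

\begin{proposition}\label{five}
If $g\in\Sp^+$ and $W(g)$ is isotropic, then $g\in\cL\,\cU\cL\,\cU\cL$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{strip} with $\Lambda=\Lambda'=\Lambda_\xi$, which preserves the hypothesis, and then Lemma \ref{two}. We may thus assume that $g=d(P)s$, where $s$ is real and $\ran P$ meets $\Lambda_\xi$ and $s\Lambda_\xi$ trivially. Lemma \ref{extend} gives a Lagrangian $A\supset\ran P$ transversal to both.

We have $A=L(C)\Lambda_x$ for a real symmetric $C$. Hence $g\in L(C)\,\cU\,T$ with $T=L(-C)s$. Since $T\Lambda_\xi\cap\Lambda_x=0$, the block $T_{22}$ is invertible. By Frobenius' theorem, $T_{22}-I=C'B'$ with $C',B'$ real symmetric. Then $L(C')U(B')$ and $T$ have the same lower right block. Applying \eqref{br3} to both gives $T\in\cU\,L(C')U(B')\,\cL$.
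\end{proof}

\section{Lower bounds for matrices}

Let $n\ge2$. Let $E\subset\R^n$ be spanned by $e_1,e_2$, let $\Pi$ be the orthogonal projection onto $E$, and put $N=e_1e_2^T-e_2e_1^T$. Then $N^2=-\Pi$. The matrix
\[
Q=\frac12\begin{pmatrix}\Pi&-N\\N&\Pi\end{pmatrix}
\]
is the orthogonal projection onto the plane $W=\{(u,Nu):u\in E\}$, and it commutes with $J$. Thus $JW=W$, so $W$ is not isotropic. Also $W\cap\Lambda_\xi=0$. For real $X=(x,\xi)$,
\begin{equation}\label{landau}
2X^TQX=|\Pi\xi+Nx|^2=\lambda(x,\xi).
\end{equation}
For $t>0$, the flow of $t\lambda$ is therefore
\[
k=k_t=e^{4thQ}=I+\alpha Q-i\beta JQ,\qquad \alpha=\cosh 4t-1>0,\quad\beta=\sinh4t>0 .
\]
It commutes with $J$ and satisfies $k^\sharp=k$ and $W(k)=W$.

\begin{proposition}\label{lower}
\textup{(a)} For $G\in\mathrm{GL}_n(\R)$, the matrix $k$ belongs neither to $\cL\,\cU\cL\,m(G)$ nor to $\cU\cL\,\cU\,m(G)$.

\textup{(b)} For $\mu\in\R\setminus\{0,1\}$, the matrix $k$ belongs neither to $\cL\,\cU\cL\,\cU\cL\,m(\mu I)$ nor to $\cU\cL\,\cU\cL\,\cU\,m(\mu I)$.
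\end{proposition}

\begin{proof}
Conjugation by $J$ fixes $k$, exchanges $\cL$ and $\cU$, and sends $m(G)$ to $m(G^{-T})$. So it suffices to exclude the words beginning with $\cL$. If $k$ were such a word, we could move the factor $m$ inside and write
\[
k=L(C_1)\,y\,L(-C_2),\qquad
y=\begin{cases}m(G)\,U(B)&\text{in (a)},\\ m(\mu I)\,U(B_1)L(C)U(B_2)&\text{in (b)},\end{cases}
\]
with all triangular factors in $\cL$ or $\cU$. By \eqref{mono}, $W(L(C_1))\subset W\cap\Lambda_\xi=0$, so $C_1$ is real. The same argument applied to $k^\sharp=k$ shows that $C_2$ is real.

In (a), only one factor is now non-real. By \eqref{mono}, $W$ is isotropic, a contradiction.

In (b), put $F_j=\binom{I}{C_j}$. Its range $L(C_j)\Lambda_x$ is Lagrangian. Put
\[
H_j=\ker(QF_j)=\{x\in\R^n:\Pi C_jx=-Nx\},
\]
where the second equality follows from \eqref{landau}. We have $E\not\subset H_j$, since otherwise the symmetric matrix $\Pi C_j\Pi$ would equal $-N$.

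\smallskip
\emph{Step 1: one of $H_1,H_2$ is a hyperplane.} As $W$ is not isotropic, $B_1$ and $B_2$ are not both real. Applying \eqref{mono} to $k$ and to $k^\sharp$ gives $F_j\ran(\im B_j)\subset W$ for $j=1,2$. So for some $j$ there is a nonzero $v\in W\cap\ran F_j$. Then $Jv\in W$ and
\[
(Jv)^TQF_j=(Jv)^TF_j=0 .
\]
Hence $QF_j$ does not map onto the plane $W$, and $\rk(QF_j)\le1$. As $H_j\neq\R^n$, it is a hyperplane.

\smallskip
\emph{Step 2: $H_1=H_2$.} The lower left block of $y=L(-C_1)kL(C_2)$ is
\begin{equation}\label{block}
\mu^{-1}C=F_1^TJkF_2=(C_2-C_1)+\alpha F_1^TJQF_2+i\beta F_1^TQF_2 .
\end{equation}
Since $C$ is symmetric, so are the real matrices $F_1^TJQF_2$ and $F_1^TQF_2$. Take a unit vector $v_0\in W$, and put $\nu=v_0+iJv_0$ and $z_j=F_j^T\nu\in\C^n$. Then $\nu\nu^*=Q+iJQ$, so $z_1\bar z_2^{\,T}$ is symmetric. Moreover $H_j=\{x\in\R^n:z_j^Tx=0\}$, so $z_j\ne0$. Symmetry forces $\bar z_2$ to be a nonzero multiple of $z_1$. Hence $H_1=H_2=:H$.

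\smallskip
\emph{Step 3: the contradiction.} Since $H$ is a hyperplane not containing the plane $E$, we have $E+H=\R^n$, and there is a nonzero $e\in E\cap H$. Put $S=C_2-C_1$. As $H=H_1=H_2$, we have $\Pi Sx=0$ for $x\in H$. In other words,
\[
u^TSx=0\qquad(u\in E,\ x\in H).
\]
Taking $x=e$ shows that $Se\perp E$. Taking $u=e$ and using the symmetry of $S$ shows that $Se\perp H$. Thus $Se=0$. Also $QF_2e=0$, so \eqref{block} gives $Ce=0$.

It follows that $y\binom e0=\mu\binom e0$, that is, $kF_2e=\mu F_1e$. On the other hand, $QF_2e=0$ gives $kF_2e=F_2e$. Comparing the first $n$ coordinates, we obtain $\mu e=e$, which contradicts $\mu\ne1$.
\end{proof}

\section{From matrices to operators}

The correspondence in this section is known in various forms. See \cite{Hor,Gia} for the homogeneous case, and \cite{Vio} and \cite[Section 3]{Ber} for inhomogeneous symbols. We include direct proofs of the versions we need. Let $\tau_X$ denote translation by $X$ in $\C^{2n}$.

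\begin{lemma}\label{flow}
Let $\phi(X)=gX+z$ be the flow of an admissible family $(p_t)$. Then $g\in\Sp^+$, and $\phi=\tau_{X_1}\circ g\circ\tau_{-X_0}$ for some real $X_0,X_1$.
\end{lemma}

\begin{proof}
Write $p_t=\frac12X^TQ_tX+l_t^TX+c_t$ with $Q_t$ symmetric. Admissibility means that $\re Q_t\ge0$ and $\re l_t\in\ran(\re Q_t)$. Let $r_t$ be the linear part of the solution map from time $t$ to time $1$. Then $\dot r_t=-r_thQ_t$, $r_1=I$ and $r_0=g$. Differentiating $r_thr_t^*$ and using Duhamel's formula, we get
\[
\Delta(g)=\int_0^1r_th(\re Q_t)hr_t^*\,dt\ge0,\qquad z=\int_0^1r_thl_t\,dt .
\]

Let $y\in\R^{2n}$ be orthogonal to $W(g)$, so that $\Delta(g)y=0$. Put $y_t=r_t^*y$. The first formula gives $(\re Q_t)Jy_t=0$ for almost every $t$. Hence
\[
\dot y_t=-\bar Q_thy_t=(\im Q_t)Jy_t .
\]
As $y_1=y$ is real, $y_t$ is real for all $t$. Therefore
\[
y^T\im z=\int_0^1(Jy_t)^T\re l_t\,dt=0 .
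\]
This proves that $\im z\in W(g)=\ran(\im g)$. So there is a real $X_0$ for which $X_1=gX_0+z$ is real.
\end{proof}

A \emph{Gaussian} is a function $u=e^{i\psi}$, where $\psi$ is a complex polynomial of degree two with $\im\psi''>0$. Up to a nonzero scalar, it is determined by the affine plane
\[
\Gamma(u)=\{(x,\nabla\psi(x)):x\in\C^n\}.
\]
Say that a bounded operator $\cE$ \emph{quantizes} an affine bijection $\phi$ of $\C^{2n}$ if it maps every Gaussian $u$ to a Gaussian, and $\Gamma(\cE u)=\phi(\Gamma(u))$. Products quantize compositions, and $R_G$ quantizes $m(G)$.

\begin{lemma}\label{quant}
\textup{(a)} A propagator for $(p_t)$ quantizes the flow of $(p_t)$.

\textup{(b)} An operator quantizes at most one map.

\textup{(c)} Two operators quantizing the same map differ by a nonzero scalar factor.
\end{lemma}

\begin{proof}
(a) Let $\phi_t$ be the solution map from time $0$ to time $t$, with linear part $g_t$. By Lemma \ref{flow} and \eqref{horm}, $g_t^*hg_t\ge h$. On the graph of a complex symmetric matrix $Z$, the form $X^*hX$ equals $2x^*(\im Z)x$; on $\{x=0\}$ it vanishes. So the graphs with $\im Z>0$ are exactly the complex Lagrangian subspaces on which this form is positive definite, and $g_t$ preserves this class.

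Given a Gaussian $u$, we thus have $\phi_t(\Gamma(u))=\Gamma(e^{i\psi_t})$, with $\psi_t$ continuous and piecewise $C^1$ in $t$, and $e^{i\psi_0}=u$. Differentiate the relation $\xi=\nabla\psi_t(x)$ along the trajectories $\dot x=-i\partial_\xi p_t$, $\dot\xi=i\partial_xp_t$. This shows that $\partial_t\psi_t-ip_t(x,\nabla\psi_t)$ is independent of $x$. So is $e^{-i\psi_t}p_t^we^{i\psi_t}-p_t(x,\nabla\psi_t)$, because $p_t$ and $\psi_t$ have degree at most two. Hence
\[
(\partial_t+p_t^w)e^{i\psi_t}=f(t)e^{i\psi_t}
\]
for a scalar function $f$. Then $e^{-\int_0^tf}e^{i\psi_t}$ is a Schwartz solution with initial value $u$, which proves (a).

(b) Every point of $\C^{2n}$ is the intersection of two planes $\Gamma(u)$, one with $\psi''=iI$ and one with $\psi''=2iI$.

(c) Let $\cE,\cE'$ quantize $\phi$. Consider the Gaussians
\[
u=\exp\Big(-\sum_k\zeta_kx_k^2+\eta\cdot x\Big),\qquad\re\zeta_k>0,\quad\eta\in\C^n .
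\]
They depend holomorphically on $(\zeta,\eta)$ in $L^2$, and are annihilated by $\partial_{\zeta_j}+\partial_{\eta_j}^2$. The same holds for $v=\cE u$ and for $\cE'u$. We have $\cE'u=c\,v$ for a nonzero scalar $c(\zeta,\eta)$, which is holomorphic since $v\ne0$. Therefore
\begin{equation}\label{heat}
(\partial_{\zeta_j}c+\partial_{\eta_j}^2c)\,v+2(\partial_{\eta_j}c)\,\partial_{\eta_j}v=0 .
\end{equation}

Fix $\zeta$. As $\eta$ varies, $\Gamma(u)$ runs through all translates of one linear subspace. Since $\phi$ is an affine bijection,
\[
v=\gamma(\eta)\exp\big(\tfrac i2x^TZx+(M\eta+\eta_0)\cdot x\big),
\]
where $Z,M,\eta_0$ do not depend on $\eta$, $M$ is invertible, and $\gamma$ is holomorphic and nowhere zero. So $\partial_{\eta_j}v=(Me_j\cdot x+\mathrm{const})\,v$ is not a scalar multiple of $v$. By \eqref{heat}, $c$ is independent of $\eta$. For fixed $\zeta$ the functions $u$ span a dense subspace of $L^2$, so $\cE'=c\,\cE$.
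\end{proof}

\section{Proofs of the theorems}

By Lemma \ref{quant}(a), the elementary operators $e^{-a(x)}$ and $e^{-b(D)}$ quantize the maps
\[
(x,\xi)\mapsto(x,\xi+i\nabla a(x))\qquad\text{and}\qquad(x,\xi)\mapsto(x-i\nabla b(\xi),\xi).
\]
These maps form two semigroups $\widetilde\cL\supset\cL$ and $\widetilde\cU\supset\cU$, whose linear parts lie in $\cL$ and $\cU$ respectively. Both are stable under conjugation by real translations. Translations along $\Lambda_\xi$ belong to $\widetilde\cL$, and translations along $\Lambda_x$ belong to $\widetilde\cU$.

\subsection*{The factorizations}
Let $\cE$ be a propagator. By Lemma \ref{flow}, its flow is $\phi=\tau_{X_1}g\tau_{-X_0}$, with $g\in\Sp^+$ and $X_0,X_1$ real. Use Proposition \ref{six}, \ref{four} or \ref{five} for Theorem \ref{T1}, \ref{T2} or \ref{T3} respectively. In each case
\[
g=f_1f_2\cdots f_r\,m(G),
\]
where the $f_j$ lie alternately in $\cL$ and $\cU$, starting with $\cL$. Here $r=6,4,5$ respectively. We have $\det G=1$, and $G=I$ in the first and last cases.

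Put $Y=-m(G)X_0$ and $f_j'=\tau_{-Y}f_j\tau_Y$. Split $X_1+Y=Y_\xi+Y_x$ with $Y_\xi\in\Lambda_\xi$ and $Y_x\in\Lambda_x$. Then
\[
\phi=\tau_{X_1+Y}f_1'\cdots f_r'\,m(G)
=\big(\tau_{Y_\xi}\,\tau_{Y_x}f_1'\tau_{-Y_x}\big)\big(\tau_{Y_x}f_2'\big)f_3'\cdots f_r'\,m(G).
\]
This is an alternating product of $r$ elements of $\widetilde\cL$ and $\widetilde\cU$, followed by $m(G)$. The corresponding product of elementary operators and $R_G$ quantizes $\phi$. By Lemma \ref{quant} it equals $\cE$ up to a nonzero scalar, which we absorb into the constant term of $a_1$.

This proves the three factorizations. For $n=1$, the condition $\det G=1$ means $G=1$, so $\ell(1)\le4$.

\subsection*{Optimality}
By Lemma \ref{quant}(a),(b), a factorization of a propagator into elementary operators and operators $R_G$ gives a factorization of $g$ with the same pattern. We may move all factors $m(G)$ to the right, merge adjacent factors of the same type, and pad with identities. So only alternating words need to be considered.

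For $n=1$, take $p=\frac{i\pi}2(x^2+\xi^2)$, whose flow is $e^{i\pi h}=-I$. The upper right entry of $L(c)U(b)L(c')$ is $b$, and the product is unipotent if $b=0$. So it is never $-I$. By conjugation with $J$, neither is $U(b)L(c)U(b')$. Hence $\ell(1)=4$. As there are no shears in dimension one, Theorem \ref{T2} is optimal there.

For $n\ge2$, the flow of $p_*$ is $k_1m(-I)$. The flow associated with $e^{-t\lambda^w}e^{-t(ix\cdot\xi)^w}$ is $k_t\,m(e^tI)$. Proposition \ref{lower}(b), with $\mu=-1$ and $\mu=e^{-t}$, shows that neither operator is a product of five elementary operators. This completes the proof of Theorem \ref{T1}. Proposition \ref{lower}(a) shows that $e^{-t\lambda^w}$, $t>0$, is not a product of three elementary operators and shears. This completes the proof of Theorem \ref{T2}.

For Theorem \ref{T3} we use the example of \cite{JLX}. Let $O$ be a non-symmetric real orthogonal matrix. Then $w(O)$ lies in the compact connected group $\Sp_{2n}(\R)\cap\mathrm O(2n)$, so it equals $e^{JS}$ for a real symmetric $S$. It is thus the flow of $\frac i2X^TSX$, and it is real. The first block row of $L(C')U(B)L(C)U(B')$ is
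\[
\big(I+BC,\ (I+BC)B'+B\big).
\]
If this were $(0,O)$, then $O=B$ would be symmetric. The opposite order is excluded by conjugation with $J$, which fixes $w(O)$. So four factors do not suffice. \qed

\end{document}
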